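\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cv}[1]{\langle #1\rangle}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{question}[proposition]{Question}
\newtheorem{problem}[proposition]{Problem}
\numberwithin{equation}{section}

\title{Row-constrained synthesis of random strands\\ and the cost of clairvoyant scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In row-constrained DNA synthesis, $q$ letters are offered in cyclic order, and in each cycle at most one of $k$ strands may append the offered letter. Moav, Gabrys and Yaakobi asked for the optimal completion time of independent uniform strands of length $L$. This time is asymptotic to $\gamma_{k,q}L$. We prove that $\gamma_{k,q}>\max\{k,(q+1)/2\}$ for all $k,q\ge2$, which was known only for $k=2$ and $q\le3$. For fixed $q$ and large $k$, we show that $\gamma_{k,q}-k$ lies between $\exp(-k^{2+o(1)})$ and $\exp(-ck^{2/7})$. For two strands and large $q$, we relate the model to corner growth and obtain $\gamma_{2,q}=q/2+1+o(1)$.
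\end{abstract}

\section{Introduction}

Array-based DNA synthesis builds many strands in parallel. The machine runs through an alphabet of size $q$ in cyclic order, and a strand may append the current letter if this is the next letter it needs. A single uniform strand of length $L$ takes $(q+1)L/2$ cycles on average, see \cite{Lenz}.

We study the row-constrained model introduced in \cite{MGY25}, in which $k$ strands share a row and at most one of them advances in each cycle. The scheduler is clairvoyant: it sees all the strands in advance. The optimal completion time is a directed first passage time in an environment generated by $k$ independent sequences. Problem 1 of Moav, Gabrys and Yaakobi \cite{MGY26} asks for its expectation when the strands are uniform.

The expectation is asymptotic to $\gamma_{k,q}L$, and there are two immediate lower bounds,
\begin{equation}\label{trivial}
\gamma_{k,q}\ge k,\qquad \gamma_{k,q}\ge\frac{q+1}2 .
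\end{equation}
The first is attained if almost no cycle is idle, and the second if the strands hardly delay each other. The results of \cite{MGY26} concern two strands. They give $\gamma_{2,q}\le(q+3)/2$, which is the best value for rules without look-ahead, as well as $\gamma_{2,2}\le7/3$ and $\gamma_{2,q}\ge2.03$ for $q=2,3$. To our knowledge, no improvement of \eqref{trivial} was known in any other case.

In Section \ref{s:idle} we show that neither bound in \eqref{trivial} is attained for any $k,q\ge2$. For $k>q$ this goes against the first moment. The expected number of interleavings of the strands that spell the periodic word exactly is $(kL)!\,(L!)^{-k}q^{-kL}$, which is then exponentially large. The obstruction is that a monotone path is nearly straight on most scales, and along a straight path the letter counts fluctuate too much to follow any prescribed word.

The loss is nevertheless very small. In Section \ref{s:split} we construct schedules whose idle fraction is stretched exponentially small in $k$. Rules without look-ahead lose a fraction of order at least $1/k$.

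In Section \ref{s:corner} we treat two strands over a large alphabet. The number of pauses is approximated by the height function of the corner growth model, and we find
\[
\gamma_{2,q}=\frac{q+1}2+\frac12+o(1).
\]
Thus clairvoyance removes asymptotically half of the overhead of the best rule without look-ahead. Together these results answer the problem of \cite{MGY26}, up to an additive $o(1)$ in $\gamma_{k,q}$, for many strands and for two strands over a large alphabet. We do not find the exact value of $\gamma_{k,q}$ for any fixed $k,q\ge 2$.

In related work, the near-straightness of monotone paths underlies the absence of directed crossings in fractal percolation \cite{Chayes,CPP}. See also \cite{DM} on the absence of differentiable level curves of the Brownian sheet. We combine this principle with an entropy increment argument, as in the regularity lemma for words of \cite{APP}, and with Dudley's chaining \cite{Dudley}. The block argument of Section \ref{s:corner} follows the scheme used for longest common subsequences in \cite{KLM}. The description of detours around sparse obstacles by an exclusion process appears, in discrete form, in \cite{BEG}.

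\section{Model and main results}

\subsection{Schedules}

Let $\Sigma=\{1,\dots,q\}$. A \emph{synthesis sequence} is a sequence $(r_t)_{t\ge1}$ in $\Sigma$, where $r_t$ is the letter offered in cycle $t$. Unless stated otherwise, $r_t\equiv t\pmod q$. The \emph{strands} $x^1,\dots,x^k$ are infinite sequences of independent uniform letters.

A \emph{schedule} assigns an action in $\{0,1,\dots,k\}$ to each cycle. Action $0$ leaves the cycle idle. Action $a\ge1$ writes the next letter of $x^a$, and is allowed only if this is the offered letter. Let $T_L$ be the least number of cycles in which a schedule writes the first $L$ letters of each strand, and put $\widetilde T_L=q\lceil T_L/q\rceil$.

Schedules whose lengths are multiples of $q$ can be concatenated, and $\widetilde T_L\le qkL$. By Kingman's subadditive ergodic theorem,
\begin{equation}\label{gamma}
\frac{T_L}L\to\gamma_{k,q}=\inf_{L\ge1}\frac{E\widetilde T_L}{L}
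\end{equation}
almost surely and in mean. Clearly $\gamma_{k,q}$ is nondecreasing in $k$.

\subsection{Clocks and pauses}\label{s:clocks}

Let $A_i$ be the earliest cycle in which the $i$th letter of $x^1$ can be written when there are no other strands, with $A_0=0$. Define $B_j$ in the same way for $x^2$. The increments of these sequences are independent and uniform on $\{1,\dots,q\}$, with mean
\[
\mu=\frac{q+1}2 .
\]
The possible writing times of $x^1$ are exactly the sequences $A_i+q\alpha_i$ with integers $0\le\alpha_1\le\alpha_2\le\cdots$.

Equivalently, each strand carries a clock which starts at $0$ and advances by one in every cycle, except during \emph{pauses}. A pause lasts $q$ consecutive cycles, and the pauses of one strand do not overlap. The first strand writes whenever its clock steps onto a point of $\A=\{A_1,A_2,\dots\}$, and the second uses $\B=\{B_1,B_2,\dots\}$. A schedule is a choice of pauses for which no two strands write in the same cycle.

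\subsection{Results}

Our first result says that advance knowledge never removes the scheduling loss.

\begin{theorem}\label{t:gap}
For all $k,q\ge2$ we have $\gamma_{k,q}>\max\{k,(q+1)/2\}$.
\end{theorem}

The main part of this statement does not use periodicity. No word fixed in advance is close to an interleaving of $k$ random words.

\begin{theorem}\label{t:any}
There is an absolute constant $C$ with the following property. For $k\ge2$ let $\delta_k=\exp(-Ck^2\log^8k)$. There are $c_k>0$ and $L_k$ such that for every $q\ge2$, every deterministic synthesis sequence and every $L\ge L_k$,
\[
P\bigl(T_L\le(1+\delta_k)kL\bigr)\le e^{-c_kL}.
\]
\end{theorem}

For $k=2$ this is numerically much weaker than the bound $2.03$ of \cite{MGY26}. For large $k$ its stretched exponential form is correct.

\begin{theorem}\label{t:many}
For every $q\ge2$ there is $c>0$ such that, for all large $k$,
\[
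\exp(-Ck^2\log^8k)\le\gamma_{k,q}-k\le\exp(-ck^{2/7}).
\]
\end{theorem}

\begin{remark}
The upper bound needs look-ahead. If a rule sees only the next letter of each strand, the letters coming into view are independent and uniform. Among $C_qk^2$ consecutive ones, the numbers of $1$s and $2$s differ by more than $3k+1$ with probability at least $1/2$. The letters written in the same period differ from these in at most $2k$ letters, and the offered letters are balanced to within one. So on this event at least $k$ cycles of the period are idle.
\end{remark}

Finally, we identify the overhead for two strands over a large alphabet.

\begin{theorem}\label{t:two}
We have $\displaystyle\lim_{q\to\infty}\Bigl(\gamma_{2,q}-\frac{q+1}2\Bigr)=\frac12$.
\end{theorem}

\section{Unavoidable idle cycles}\label{s:idle}

This section contains the proofs of Theorems \ref{t:any} and \ref{t:gap}. Throughout it, $|\cdot|$ is the $\ell^1$ norm.

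Let $f:\Sigma\to\{-1,0,1\}$ take each of the values $\pm1$ on $\lfloor q/2\rfloor$ letters. The variables $f(x^a_j)$ are independent and centered, with variance at least $2/3$. A \emph{path} is a coordinatewise nondecreasing sequence $0=\pi(0),\pi(1),\dots,\pi(n)$ in $\Z^k$. For paths $\pi,\pi'$ we set
\[
\Delta_i(\pi)=\sum_{a=1}^k\ \sum_{\pi_a(i-1)<j\le\pi_a(i)}f(x_j^a),\qquad
\dist(\pi,\pi')=\sum_{i=1}^n|\pi(i)-\pi'(i)|,
\]
and $\Delta(\pi)=(\Delta_1(\pi),\dots,\Delta_n(\pi))$. We start with two estimates for deterministic paths.

\begin{lemma}\label{l:fixed}
\begin{enumerate}
\item If $\dist(\pi,\pi')\le D$ and $y>0$, then
\[
P\bigl(|\Delta(\pi)-\Delta(\pi')|>\sqrt{8Dy}\bigr)\le2^ne^{-y}.
\]
\item There are absolute constants $\eta\in(0,1)$ and $\ell_0$ with the following property. If $\ell\ge\ell_0$ and at least $n/2$ steps of $\pi$ have norm at least $\ell/2$, then for every $b\in\R^n$,
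\[
P\bigl(|\Delta(\pi)-b|\le\eta n\sqrt\ell\bigr)\le e^{-2n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:fixed}]
\begin{enumerate}
\item For $\sigma\in\{\pm1\}^n$, the sum $\sum_i\sigma_i(\Delta_i(\pi)-\Delta_i(\pi'))$ is a linear combination of the $f(x^a_j)$ with coefficients in $[-2,2]$. The coefficient of $f(x^a_j)$ vanishes unless, for some $i$, exactly one of $\pi_a(i),\pi'_a(i)$ is at least $j$. So at most $D$ coefficients are nonzero. Apply Hoeffding's inequality and sum over $\sigma$.

\item On this event, at most $n/4$ indices have $|\Delta_i-b_i|>4\eta\sqrt\ell$. Hence at least $n/4$ of the long steps have $|\Delta_i-b_i|\le4\eta\sqrt\ell$. The $\Delta_i$ are independent. By the Berry--Esseen theorem, each long step has this property with probability at most $C_0(\eta+\ell^{-1/2})$, where $C_0$ is absolute. The probability of the event is thus at most $2^n(C_0(\eta+\ell^{-1/2}))^{n/4}$. Take $\eta$ small and $\ell_0$ large.\qedhere
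\end{enumerate}
\end{proof}

The next lemma finds a range of scales on which a given schedule is nearly straight. For any action sequence in $\{0,\dots,k\}^N$, let $p(t)\in\Z^k$ count the actions $1,\dots,k$ among the first $t$ cycles.

\begin{lemma}\label{l:straight}
Let $\eps>0$ and let $s\ge1$ be an integer. Put $W=\lceil\eps^{-2}\log(k+1)\rceil$, and let $N$ be a multiple of $\ell_*=2^{(5+W)s}$. For every action sequence there is
\begin{equation}\label{scales}
\ell\in\{2^{(5+w)s}:0\le w<W\}
\end{equation}
with the following property. If $n=N/\ell$ and $P_u$ is the linear interpolation of $p$ between the multiples of $2^u\ell$, then
\[
\sum_{i=1}^n|P_{u-1}(i\ell)-P_u(i\ell)|\le n2^u\ell\eps,\qquad u=1,\dots,s.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:straight}]
For a dyadic interval $I$ of cycles, let $v_I$ be the empirical distribution of the actions in $I$. Let $H_j$ be the average entropy of $v_I$ over the dyadic intervals of length $2^j$. By concavity $H_j$ is nondecreasing, and it lies in $[0,\log(k+1)]$. So one of the scales $\ell=2^j$ in \eqref{scales} satisfies $H_{j+s}-H_j\le\eps^2$.

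Let $I$ have length $2^u\ell$ and halves $I',I''$, and put $\theta_I=|v_{I'}-v_I|=|v_{I''}-v_I|$. The entropy of $v_I$ minus the mean entropy of $v_{I'}$ and $v_{I''}$ equals the mean relative entropy of these two distributions with respect to $v_I$. By Pinsker's inequality this is at least $\theta_I^2/2$. Therefore the average of $\theta_I$ is at most $\sqrt2\,\eps$. Since $|P_{u-1}-P_u|\le2^{u-1}\ell\theta_I$ on $I$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:any}]
Let $K$ be a large absolute constant, and let $m=2^s$ be the smallest power of two with $m\ge Kk\log k$. For large $K$ we have, for all $k\ge2$,
\begin{equation}\label{mconditions}
k\log(m^5+1)\le m,\qquad m^5\ge\ell_0 .
\end{equation}
Take $\eps=1/(Kms^2)$ in Lemma \ref{l:straight}. Then
\begin{equation}\label{lstar}
\log\ell_*=O(m^2s^5\log k)=O(k^2\log^8k).
\end{equation}
Let $N$ be the largest multiple of $\ell_*$ not exceeding $kL$. We assume that $L$ is large, so that $N\ge kL/2$.

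\medskip\noindent{\bf Approximating paths.}
Fix $\ell$ in \eqref{scales}, and let $n=N/\ell$ and $\rho=\ell/m^4$. Then $\rho$ is a power of two and a multiple of $m$. To each action sequence we attach paths $\pi_u$, $-\log_2\rho\le u\le s$, as follows.

For $u\ge0$, interpolate $\rho\lfloor p/\rho\rfloor$ linearly between the multiples of $2^u\ell$, and let $\pi_u(i)$ be the value at $i\ell$. This is a lattice point because $2^u$ divides $\rho$. For $u<0$, let $\pi_u(i)=2^u\rho\lfloor p(i\ell)/(2^u\rho)\rfloor$. Rounding is coordinatewise. The path $\pi_{u-1}$ determines $\pi_u$, and the finest path is $\pi_*(i)=p(i\ell)$.

Let $\mathcal P_u$ be the set of all paths that arise as $\pi_u$. It does not depend on the strands. For $u\ge0$, a path in $\mathcal P_u$ consists of $n2^{-u}$ linear pieces, and each coordinate increment of a piece has at most $m^5+1$ possible values. For $u<0$, each coordinate of a step has at most $2^{|u|}m^4+1$ possible values. By \eqref{mconditions},
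\begin{equation}\label{counts}
\log\#\mathcal P_u\le
\begin{cases}nm2^{-u},&u\ge0,\\ nm(1+|u|),&u<0.\end{cases}
\end{equation}
If $\ell$ is the scale that Lemma \ref{l:straight} provides for the action sequence, then $\dist(\pi_{u-1},\pi_u)\le D_u$, where
\[
D_u=\begin{cases}n(2^u\ell\eps+2k\rho),&u\ge1,\\ nk2^u\rho,&u\le0.\end{cases}
\]

\medskip\noindent{\bf The good event.}
Put $y_u=\log\#\mathcal P_{u-1}+2n$, and let $b_i$ be the sum of $f(r_t)$ over $(i-1)\ell<t\le i\ell$. Consider the following two conditions.
\begin{enumerate}
\item[(i)] For all $-\log_2\rho<u\le s$ and all $\pi_{u-1}\in\mathcal P_{u-1}$ with $\dist(\pi_{u-1},\pi_u)\le D_u$, we have $|\Delta(\pi_{u-1})-\Delta(\pi_u)|\le\sqrt{8D_uy_u}$.
\item[(ii)] Every $\pi\in\mathcal P_s$ with at least $n/2$ steps of norm at least $\ell/2$ satisfies $|\Delta(\pi)-b|>\eta n\sqrt\ell$.
\end{enumerate}
By Lemma \ref{l:fixed}, condition (i) fails for a given $u$ with probability at most $e^{-n}$. Since $\#\mathcal P_s\le e^n$, so does (ii). Thus both conditions hold at all the scales \eqref{scales}, except with probability
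\begin{equation}\label{badprob}
W(1+\log_2\ell_*)\,e^{-N/\ell_*}.
\end{equation}

We now add up the errors in (i). For $u\ge1$, \eqref{counts} gives $y_u\le4nm2^{-u}$, and for $u\le0$ it gives $y_u\le nm(4+|u|)$. Using $k\le m$, we get
\[
8D_uy_u\le
\begin{cases}32n^2\ell\,(m\eps+m^{-2}),&u\ge1,\\
8n^2\ell\,m^{-2}2^{-|u|}(4+|u|),&u\le0.\end{cases}
\]
Consequently, for large $K$,
\begin{equation}\label{chain}
\sum_u\sqrt{8D_uy_u}=O\bigl(K^{-1/2}+s/m\bigr)\,n\sqrt\ell\le\frac\eta2n\sqrt\ell .
\end{equation}

\medskip\noindent{\bf Conclusion.}
Let $\delta=\eta/(40\sqrt{\ell_*})$. Suppose that the good event holds and $T_L\le(1+\delta)kL$. An optimal schedule has at most $\delta kL\le2\delta N$ idle cycles. Apply Lemma \ref{l:straight} to its first $N$ actions, and use the resulting $\ell$. Every cycle that is not idle writes the offered letter, so
\[
|\Delta(\pi_*)-b|\le2\delta n\ell\le\frac\eta{20}n\sqrt\ell .
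\]
Together with (i) and \eqref{chain}, this gives $|\Delta(\pi_s)-b|<\eta n\sqrt\ell$.

On the other hand, each step of $\pi_s$ has norm at most $\ell+k\rho/m\le1.1\ell$, while $|\pi_s(n)|\ge(1-2\delta)N-k\rho\ge0.9n\ell$. Hence at least $n/2$ steps have norm at least $\ell/2$, contradicting (ii). The theorem now follows from \eqref{lstar} and \eqref{badprob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}]
Theorem \ref{t:any} gives $\gamma_{k,q}\ge(1+\delta_k)k$. By monotonicity in $k$, it remains to prove $\gamma_{2,q}>\mu$.

Let $\eps>0$. With probability tending to one, $A_L,B_L\ge(\mu-\eps)L$. If also $T_L\le(\mu+\eps)L$, then the writing times $A_i+q\alpha_i$ and $B_j+q\beta_j$ of an optimal schedule have $\alpha_L,\beta_L\le\eps L$. There are at most $\binom{L+\lfloor\eps L\rfloor}{L}^2$ such pairs $(\alpha,\beta)$.

Fix a pair and condition on the second strand, assuming that $B_L\ge(\mu-\eps)L$ and $B_L+q\beta_L\le(\mu+\eps)L$. Call an integer $t\in[0,(\mu+\eps)L]$ \emph{safe} if the second strand does not write in $(t,t+q]$. At most $q\beta_L$ safe integers precede its last writing time. So the total number of safe integers is at most $(\mu+\eps)L-B_L+1\le2\eps L+1$.

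Now reveal the first strand letter by letter. Given the past, its $i$th writing time is uniform on $(\tau_i,\tau_i+q]$, where $\tau_i=A_{i-1}+q\alpha_i$. The $\tau_i$ are distinct. If the strand finishes by time $(\mu+\eps)L$, then at least $L-2\eps L-1$ of them are not safe, and each of these causes a collision with conditional probability at least $1/q$. So $(\alpha,\beta)$ gives a valid schedule of this length with probability at most $(1-1/q)^{L-2\eps L-1}$. For small $\eps$ the union bound tends to zero, and $\gamma_{2,q}\ge\mu+\eps$.
\end{proof}

\section{Balanced splitting of many strands}\label{s:split}

Here we prove Theorem \ref{t:many}. Constants in this section may depend on $q$. The schedule is built by repeated halving, as in L\'evy's construction of Brownian motion. On each scale, a separate group of strands cancels the midpoint fluctuation of all the others.

For a word $u$ of length $|u|$, let $\cv u\in\R^q$ be its vector of letter counts minus $(|u|/q)(1,\dots,1)$. These vectors form a lattice $\Lambda$ in the hyperplane $V$ of vectors with zero sum. On $V$ we use
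\[
\|w\|=-q\min_bw_b .
\]
This function is subadditive and positively homogeneous, and $|w|_\infty\le\|w\|\le q|w|_\infty$. For $w\in\Lambda$, the numbers $w_b-\min w$ are nonnegative integers with sum $\|w\|$. Hence $\|w\|$ is the length of a shortest word with vector $w$.

\begin{lemma}\label{l:step}
There are $c_1>0$ and $C_1\ge1$ with the following property. Let $u$ be a uniform word of length $m\ge1$ and let $w\in\Lambda$. If $\|w\|\ge C_1\sqrt m$, or if $m=1$ and $w\ne0$, then
\[
P\bigl(\|w-\cv u\|\le\|w\|-\sqrt m/2\bigr)\ge c_1 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:step}]
The vector $\cv u/\sqrt m$ converges in law to a Gaussian with full support in $V$. By compactness, there is $m_0\ge2$ such that $P(\|\theta-\cv u/\sqrt m\|\le1/2)$ is bounded away from zero over $m\ge m_0$ and $\|\theta\|=1$. Taking $\theta=w/\|w\|$, on this event we have
\[
\|w-\cv u\|\le\|w-\sqrt m\theta\|+\|\sqrt m\theta-\cv u\|\le\|w\|-\sqrt m/2 .
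\]
For $m<m_0$, take $C_1=q\sqrt{m_0}$. Under either hypothesis, some letter $b$ has $w_b-\min w\ge m$. With probability $q^{-m}$ the word $u$ consists of copies of $b$, and then $\|w-\cv u\|=\|w\|-m$.
\end{proof}

The next lemma gives a coarse correction by whole words and an exact correction by prefixes.

\begin{lemma}\label{l:correct}
There are $c_2,K>0$ with the following property. Let $J\ge1$, $1\le n\le2^J$ and $KJ\le g\le2^J$, and let $u_1,\dots,u_g$ be independent uniform words of length $n$. Each of the following holds with probability at least $1-16^{-J}$.
\begin{enumerate}
\item For every $w\in\Lambda$ with $\|w\|\le c_2g\sqrt n$, there is $U\subset\{1,\dots,g\}$ with $\|w-\sum_{a\in U}\cv{u_a}\|\le C_1\sqrt n$.
\item For every $w\in\Lambda$ with $\|w\|\le C_1\sqrt n$, there are prefixes $u_a'$ of $u_a$, possibly empty, with $w=\sum_a\cv{u_a'}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:correct}]
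Fix $w$ and examine the words in turn, keeping a residual which starts at $w$.

For the first claim, subtract $\cv{u_a}$ whenever this lowers the value of $\|\cdot\|$ by at least $\sqrt n/2$. Stop when the value is at most $C_1\sqrt n$. With $c_2=c_1/4$, at most $c_1g/2$ successes are needed.

For the second claim, if the residual is $z\ne0$, try the prefix of length $m=\max\{1,\lfloor\|z\|^2/C_1^2\rfloor\}\le n$. Subtract its vector if this lowers $\|z\|$ by at least $\sqrt m/2$. Each success multiplies the integer $\|z\|$ by at most $1-1/(4C_1)$. So $O(J)$ successes bring it to zero, and this is at most $c_1g/2$ when $K$ is large.

By Lemma \ref{l:step}, every trial succeeds with conditional probability at least $c_1$. Hence either procedure fails with probability at most $e^{-c_1g/8}$. There are at most $(C_14^J+1)^q$ targets $w$, and a union bound finishes the proof for large $K$.
\end{proof}

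\begin{proof}[Proof of Theorem \ref{t:many}]
The lower bound follows from Theorem \ref{t:any}. For the upper bound, let $J=\lfloor\kappa k^{2/7}\rfloor$ with $\kappa>0$ small, and let $h=\lceil KJ\rceil$. Partition the strands into \emph{fine} groups $F_1,\dots,F_J$ of size $h$ and \emph{coarse} groups $G_1,\dots,G_J$ of size at least $k/(2J)$. For large $k$ this is possible, $k\le2^J$, and all group sizes satisfy the hypothesis of Lemma \ref{l:correct}. Put $n_d=2^{J-d}$ and $L=n_1$.

\medskip\noindent{\bf Construction.}
A \emph{packet} consists of one word from each strand, possibly empty, and a multiset of additional letters called \emph{blanks}. It is \emph{balanced} if all $q$ letters occur equally often in it, blanks included. The packet of generation $0$ consists of the first $L$ letters of each strand, with the least number $R$ of blanks that makes it balanced. Since $R$ is the value of $\|\cdot\|$ at minus the total vector of the words,
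\begin{equation}\label{blanks}
ER\le q\sqrt{kL}.
\end{equation}

For $d=1,\dots,J$, step $d$ splits each packet of generation $d-1$ into a left and a right packet. Each word $u_a$ is cut into a prefix $u_a'$, which goes left, and a suffix, which goes right. The blanks of each letter are divided as evenly as possible. Words outside $G_d\cup F_d$ are cut in the middle, rounding down.

Let $-w\in\Lambda$ be the vector that the left packet would have if all the words of $G_d\cup F_d$ went entirely to the right. Choose a set $U\subset G_d$ with $\|w-\sum_{a\in U}\cv{u_a}\|\le C_1\sqrt{n_d}$, and send these words entirely to the left. The other words of $G_d$ go to the right. Then choose prefixes of the words of $F_d$ whose vectors add up to the remainder. Both choices are made by a fixed rule, using only $w$, the letter counts of the words of $G_d$, and the words of $F_d$. If either choice is impossible, the construction \emph{fails}. Otherwise the left packet is balanced, and hence so is the right one.

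The following facts hold before step $d$, by induction. The words of the groups with index at least $d$ are blocks of length $n_d$ at deterministic positions. All other words have length at most $2n_d$, and the coarse ones among them have length $0$ or $2n_d$.

After step $J$, every word has length at most one. A balanced packet of this kind can be arranged as a number of full periods $1,2,\dots,q$, with the blanks as idle cycles. Concatenating the packets from left to right gives a valid schedule. Thus $\widetilde T_L\le kL+R$ unless the construction fails.

\medskip\noindent{\bf Probability of failure.}
By Hoeffding's inequality, except with probability $2qkL^2e^{-8J}=O(16^{-J})$, every block $u$ of consecutive letters among the first $L$ letters of a fine strand satisfies
\begin{equation}\label{modulus}
|\cv u|_\infty\le2\sqrt{J|u|}.
\end{equation}

Fix a packet of generation $d-1$ whose ancestors were split successfully, and write $n=n_d$. Since the packet is balanced,
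\begin{equation}\label{wsum}
-w=\sum_{a\notin G_d\cup F_d}\Bigl(\cv{u_a'}-\tfrac12\cv{u_a}\Bigr)-\frac12\sum_{a\in G_d\cup F_d}\cv{u_a}+e,
\end{equation}
where $e$ comes from the blanks and $|e|_\infty\le1$. Under \eqref{modulus}, the $Jh$ fine words contribute at most $2Jh\sqrt{Jn}$ to each coordinate. The words of $G_d$ are at deterministic positions. By Hoeffding's inequality they contribute at most $\sqrt{Jkn}$ to each coordinate, except with probability $2qe^{-8J}$.

For the other coarse words, condition on the fine strands and on the letter counts of the coarse words in the packet and in all its ancestors. Earlier steps along this branch used only this information, and each coarse word was either cut in the middle or left whole. So the coarse words of the packet are conditionally independent, and each is a uniform arrangement of its letters. Those outside $G_d$ have even length at most $2n$, so their terms in \eqref{wsum} are conditionally centered. Hoeffding's comparison between sampling with and without replacement \cite[Theorem 4]{Hoeffding} shows that they contribute at most $2\sqrt{Jkn}$ to each coordinate, except with probability $2qe^{-8J}$.

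Outside these exceptional events,
\[
\|w\|\le q\bigl(3\sqrt{Jk}+2hJ^{3/2}+1\bigr)\sqrt n\le c_2\frac k{2J}\sqrt n .
\]
The last inequality holds for small $\kappa$ and large $k$, because $J^{3/2}\sqrt k=o(k)$ and $hJ^{5/2}=O(\kappa^{7/2}k)$. Lemma \ref{l:correct}, applied to $G_d$ and to $F_d$, now shows that the split succeeds outside a further event of probability $2\cdot16^{-J}$.

Fewer than $2^J$ packets are split, so the construction fails with probability $O(8^{-J})$. In that case we use $\widetilde T_L\le qkL$. By \eqref{gamma} and \eqref{blanks},
\[
\gamma_{k,q}\le k+q\sqrt{k}\,2^{-(J-1)/2}+O(k8^{-J})\le k+\exp(-ck^{2/7}).\qedhere
\]
\end{proof}

\section{Two strands and corner growth}\label{s:corner}

This section is about Theorem \ref{t:two}. We use the clocks of Section \ref{s:clocks}. When both are running, the second clock minus the first equals $qd$ for an integer $d$, which we call the \emph{lane}. A pause of the first strand raises the lane by one, and a pause of the second lowers it by one. The task is to avoid collisions with as few lane changes as possible.

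\subsection{The lane model}

Let $S>0$, and consider a locally finite set of \emph{obstacles} $(t,d)\in(0,S]\times\Z$ with distinct times. A \emph{lane path} starts in lane $0$ and makes jumps of size $\pm1$ at times other than obstacle times. It may not be in lane $d$ at time $t$ if $(t,d)$ is an obstacle. Let $\Gamma(d)$ be the least number of jumps of a lane path that is in lane $d$ just after time $S$, and let $\Gamma_*=\min_d\Gamma(d)$. For $x\le S$, the events $\{\Gamma(0)\le x\}$ and $\{\Gamma_*<x\}$ depend only on the obstacles with $|d|\le S$, and only through the order in which their lanes appear.

We use the following facts about the last passage times $G(i,j)$ of the corner growth model with mean one exponential weights \cite{Rost,Sepp,Joh}. For $a,b>0$, the ratio $G(\lceil aS\rceil,\lceil bS\rceil)/S$ converges in probability to $(\sqrt a+\sqrt b)^2$ as $S\to\infty$. The probability that it exceeds this limit by a fixed positive amount is exponentially small in $S$.

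\begin{lemma}\label{l:lanes}
Suppose that the obstacles form independent rate one Poisson processes in the lanes, and let $0<\eps<1/4$. As $S\to\infty$, we have $P(\Gamma(0)>(1/2+\eps)S)\to0$. Moreover, there is $c>0$ such that $P(\Gamma_*<(1/2-\eps)S)\le e^{-cS}$ for large $S$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:lanes}]
Let $h_t(d)$ be the least number of jumps needed to be in lane $d$ just after time $t$. Then $h_0(d)=|d|$, and neighbouring values differ by exactly one. An obstacle at $(t,d)$ replaces the value at $d$ by
\[
1+\min\{h_{t-}(d-1),h_{t-}(d+1)\}
\]
and leaves the other values unchanged. So local minima rise by two at rate one, and nothing else moves. This is the corner growth model. For $i,j\ge1$, we have $h_t(i-j)\ge i+j$ if and only if $G(i,j)\le t$.

The first claim follows from $G(i,i)/i\to4$. For the second, it suffices that $G(i,j)\le S$ whenever $i+j\le(1/2-\eps)S+2$. For large $S$, each such $(i,j)$ lies below one of a fixed number of points $(\lceil aS\rceil,\lceil bS\rceil)$ with $a+b\le(1-\eps)/2$. These satisfy $(\sqrt a+\sqrt b)^2\le1-\eps$, so the upper tail bound applies.
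\end{proof}

\subsection{Poisson approximation}

Fix a positive integer $S$ and let $M=q\lceil Sq/4\rceil$. Consider two independent renewal sets with increments uniform on $\{1,\dots,q\}$, started from given points of $(-q,0]$. A \emph{conflict in lane $d$}, where $|d|\le S$, is a pair $(a,b)\in[1,M]^2$ with $a$ in the first set, $b$ in the second, and $b-a=qd$. We regard it as an obstacle at $(Sa/M,d)$. The conflicts are \emph{separated} if their $a$-coordinates are more than $q^{3/2}$ away from each other and from $0$ and $M$.

\begin{lemma}\label{l:poisson}
As $q\to\infty$, uniformly in the starting points, the obstacles converge in law to independent rate one Poisson processes on $(0,S]$ in the lanes $|d|\le S$. The moments of their numbers converge as well. In particular, the conflicts are separated with probability tending to one.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:poisson}]
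Let $u(n)$ be the probability that a renewal set started from $0$ contains $n$. For $1\le n\le q$ we have $u(n)=q^{-1}(1+1/q)^{n-1}$, and for $n>q$ the value $u(n)$ is the mean of the previous $q$ values. Hence $u(n)\le e/q$ for all $n\ge1$. For $n>q$ we also get
\[
u(n+1)-u(n)=\frac{u(n)-u(n-q)}q=O(q^{-2}).
\]
By the averaging property, this increment is in absolute value at most half the largest of the previous $q$ increments. So it is $O(q^{-2}2^{-n/q})$. Summing and using the renewal theorem gives
\begin{equation}\label{renewal}
u(n)=\frac2{q+1}+O(q^{-1}2^{-n/q}).
\end{equation}

We compute factorial moments, that is, expected numbers of $r$-tuples of distinct conflicts. Suppose first that the $a$-coordinates of a tuple are more than $q^{3/2}$ away from each other and from $0$ and $M$. By \eqref{renewal}, the tuple is present with probability $(1+o(1))(4/q^2)^r$. Since $4M/q^2\to S$, these tuples give the Poisson moments.

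For the remaining tuples, link two conflicts if they share their $a$-coordinate or their $b$-coordinate. Each connected component can be placed in $O(q^2)$ ways. It involves at least two renewal points, and at least three if it contains more than one conflict. Each point costs a factor at most $e/q$. So tuples with a nontrivial component contribute $O(1/q)$. The other remaining tuples number $O(q^{2(r-1)}q^{3/2})$ and contribute $O(q^{-1/2})$. The method of moments completes the proof.
\end{proof}

For each $a_0\ge0$, the first point of $\A\cup\{0\}$ above $a_0-q$ is at most $a_0$. By the renewal property, Lemma \ref{l:poisson} therefore applies to $\A$ in the window $(a_0,a_0+M]$, even conditionally on $\A\cap[0,a_0-q]$. The same holds for $\B$.

\begin{proof}[Proof of Theorem \ref{t:two}]
Fix $0<\eps<1/4$ and then a large $S$. We let $L\to\infty$ first and $q\to\infty$ afterwards.

\medskip\noindent{\bf Upper bound.}
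We move both clocks together through the blocks $(iM,(i+1)M]$, starting and ending each block in lane $0$.

Suppose that the conflicts of a block are separated and $\Gamma(0)\le(1/2+\eps)S$. Then we follow an optimal lane path, taking the pauses one after another in the gaps between conflicts. There is room for this since $qS=o(q^{3/2})$. No collision occurs during a pause, and the lane path avoids all other collisions.

Otherwise, we divide the block into periods of $q$ clock values. In each period containing a conflict of lane $0$, we run the two strands one after the other, which costs each of them one pause.

In both cases the strands take the same number $Z$ of pauses, and the block lasts $M+qZ$ cycles. In the second case $Z$ is at most the number of conflicts in lane $0$. By Lemmas \ref{l:lanes} and \ref{l:poisson} and the Cauchy--Schwarz inequality, uniformly over the blocks,
\[
\limsup_{q\to\infty}EZ\le\Bigl(\frac14+\frac\eps2\Bigr)S+\sqrt{(S^2+S)\,P\bigl(\Gamma(0)>(1/2+\eps)S\bigr)}\le\Bigl(\frac14+\eps\Bigr)S,
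\]
where the probability refers to the Poisson model. With probability tending to one, $(\mu+o(1))L/M$ blocks contain the first $L$ letters of both strands. Since $T_L\le2qL$ always, and $\mu q/M\to2/S$, we obtain
\[
\limsup_{q\to\infty}(\gamma_{2,q}-\mu)\le\frac2S\Bigl(\frac14+\eps\Bigr)S=\frac12+2\eps .
\]

\medskip\noindent{\bf Lower bound.}
Take an optimal schedule, in which each strand pauses only before its last letter. Let $\alpha(t)$ and $\beta(t)$ count the pauses of the two strands that begin by cycle $t$. If $t\le\min(A_L,B_L)$ and no pause begins in $(t-q,t]$, then both clocks run in cycle $t$, and so
\begin{equation}\label{nocollision}
\bigl(t-q\alpha(t),\,t-q\beta(t)\bigr)\notin\A\times\B .
\end{equation}

Let $M'=M+(S+1)q$ and $t_i=iM'$. Choose a deterministic $n=(\mu-o(1))L/M'$ such that $t_n\le\min(A_L,B_L)$ with probability tending to one, and work on this event. Put
\[
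a_i=t_i-q\alpha(t_i),\qquad b_i=t_i-q\beta(t_i).
\]
These are nondecreasing sequences of multiples of $q$, starting at $0$. For $0\le i<n$, let $z_i$ be the number of pauses that begin in $(t_i,t_{i+1}]$. Call block $i$ \emph{cheap} if $z_i<(1/2-\eps)S$.

Form the conflicts of block $i$ from the windows $\A\cap(a_i,a_i+M]$ and $\B\cap(b_i,b_i+M]$, both shifted to $(0,M]$. Call the block \emph{exceptional} if these conflicts are not separated, or if they have $\Gamma_*<(1/2-\eps)S$. We claim that every cheap block is exceptional.

Indeed, suppose that block $i$ is cheap and its conflicts are separated. The function
\[
\omega(t)=\alpha(t_i+t)-\alpha(t_i)-\beta(t_i+t)+\beta(t_i),\qquad 0\le t\le M',
\]
makes $z_i$ unit jumps, where we count one jump for each pause. To a conflict $(a,b)$ in lane $d$ attach the interval $[a-q,a+qS]$. For large $q$ these intervals are disjoint.

If $\omega$ makes no jump in the interval, apply \eqref{nocollision} in the cycle in which the first clock reaches $a_i+a$. This shows that $\omega\ne d$ on the interval. If $\omega$ does jump there, we rearrange those jumps as follows. If it enters the interval outside lane $d$, we move all of them after time $a$. If it enters in lane $d$ and leaves in another lane, we move all of them before time $a$. If it enters and leaves in lane $d$, there are at least two jumps, and we replace them by a step aside before time $a$ and a step back afterwards. The result is a lane path with at most $z_i$ jumps. So $\Gamma_*\le z_i$, which proves the claim.

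Suppose now that $\sum_iz_i\le(1/2-2\eps)Sn$. Then at least $\eps n$ blocks are cheap. The number of possible sequences $(a_i,b_i)_{i\le n}$ is at most $\binom{Sn+2n}{2n}\le(3S)^{2n}$, and each sequence determines which blocks are cheap.

Fix such a sequence. If block $i$ is cheap and $j>i$, then $a_j\ge a_i+M+q$ and $b_j\ge b_i+M+q$. So we may reveal the windows of the cheap blocks one at a time. By Lemmas \ref{l:lanes} and \ref{l:poisson}, for large $q$ each of them is exceptional with conditional probability at most $2e^{-cS}$. The probability that some sequence has all its cheap blocks exceptional is therefore at most
\[
(3S)^{2n}(2e^{-cS})^{\eps n},
\]
which tends to zero as $L\to\infty$ if $S$ is large enough.

Thus, with probability tending to one, one of the strands takes at least $(1/4-\eps)Sn$ pauses. Then $T_L\ge\min(A_L,B_L)+q(1/4-\eps)Sn$. Since $\mu q/M'\to2/S$, this gives
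\[
\liminf_{q\to\infty}(\gamma_{2,q}-\mu)\ge\frac12-2\eps .
\]
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Open questions and problems}

The exponents in Theorem \ref{t:many} do not match. Heuristically, changing the relative speeds of the strands by about $1/k$ gives enough freedom to cancel the fluctuations on one scale. If these changes accumulate like a random walk, then about $k^2$ scales can be controlled.

\begin{conjecture}
For fixed $q\ge2$, we have $\gamma_{k,q}-k=\exp(-k^{2+o(1)})$ as $k\to\infty$.
\end{conjecture}

\begin{problem}
Find the limit of $\gamma_{k,q}-(q+1)/2$ as $q\to\infty$ for fixed $k\ge3$. The lanes then form a lattice of dimension $k-1$, and the reduction to planar corner growth is not available.
\end{problem}

\begin{question}
The schedule of Section \ref{s:split} reads $\exp(O(k^{2/7}))$ letters ahead. What is the smallest idle fraction for $k$ strands and a given amount of look-ahead?
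\end{question}

\end{document}
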